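\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of the Szeg\H{o} Condition]{A Short Proof of the Szeg\H{o} Condition for Coulomb Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 42C05; Secondary: 47B36}

\thanks{{\it Key words}. Jacobi matrix, Szeg\H o condition, Askey's conjecture, transfer matrix}


\begin{abstract}
Zlato\v s proved the Szeg\H o condition for a class of Jacobi matrices that includes
\[
a_n=1+\frac\alpha n+O(n^{-1-\eps}),\qquad b_n=\frac\beta n+O(n^{-1-\eps}),\qquad 2\alpha\ge|\beta|.
\]
We derive his theorem, in its full generality, from one elementary estimate on the three term recurrence. The proof uses no sum rules and no information about eigenvalues, and it allows all errors that are summable with the weight $\ln n$.
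\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The purpose of this paper is to give a short proof of a theorem of Zlato\v s \cite{Zl} on the Szeg\H o condition. Given bounded sequences $a_n>0$ and $b_n\in\bbR$, consider the Jacobi matrix
\[
J=\begin{pmatrix}
b_1&a_1&0&\dots\\
a_1&b_2&a_2&\dots\\
0&a_2&b_3&\dots\\
\dots&\dots&\dots&\dots
\end{pmatrix}
\]
on $\ell^2(\{0,1,\dots\})$. Write $\nu$ for the spectral measure of the first basis vector $e_0$, and $\nu'$ for the density of its absolutely continuous part. The orthonormal polynomials of $\nu$ are determined by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
xP_n(x)=a_{n+1}P_{n+1}(x)+b_{n+1}P_n(x)+a_nP_{n-1}(x),\qquad n\ge0.
\end{equation}
When $a_n\to1$ and $b_n\to0$, one calls $J$ {\it Szeg\H o\/} if
\begin{equation}\label{Z}
Z(J)=\frac1{2\pi}\int_{-2}^2\ln\biggl(\frac{\sqrt{4-x^2}}{2\pi\nu'(x)}\biggr)\frac{dx}{\sqrt{4-x^2}}
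\end{equation}
is finite. The logarithm is at least $\ln\frac{4-x^2}{2\pi}-\nu'(x)\sqrt{4-x^2}$, so the negative part of the integral always converges. The issue is to bound $\nu'$ from below.

Askey conjectured (see \cite{Nev}) that the Szeg\H o condition fails for Coulomb coefficients $a_n=1+\alpha/n+O(n^{-2})$, $b_n=\beta/n+O(n^{-2})$ unless $\alpha=\beta=0$. Dombrowski-Nevai \cite{DN} found a criterion under which it holds, and which applies to $a_n=1+\alpha/n$, $b_n=0$ with $\alpha>0$. Simon-Zlato\v s \cite{SZ} confirmed the conjecture for $2\alpha<|\beta|$, and Zlato\v s \cite{Zl} showed that $J$ is Szeg\H o in all remaining cases. We prove the main theorem of \cite{Zl} in the following stronger form, where $[s]_+=\max\{s,0\}$.

\begin{theorem}\label{T1}
Let $c_n,d_n$ be real sequences such that $c_n\to1$, $c_n\ge1+\frac{|d_n|}2$ for all large $n$, and $\sum_n n\delta_n<\infty$, where
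\begin{equation}\label{delta}
\delta_n=\Bigl[c_{n+1}^2-c_n^2+\frac{c_{n+1}}2|d_{n+2}-d_{n+1}|+\frac{c_n}2|d_{n+1}-d_n|\Bigr]_+.
\end{equation}
If $r_n=|a_n-c_n|+|b_n-d_n|$ satisfies
\begin{equation}\label{err}
\sum_{n=1}^\infty r_n\ln n<\infty,
\end{equation}
then $J$ is Szeg\H o.
\end{theorem}

{\it Remarks.}
1. Theorem 1.2 of \cite{Zl} is the case $r_n=O(n^{-1-\eps})$ with $\eps>0$.
\smallskip

2. The hypotheses hold for $c_n=1+\alpha/n$, $d_n=\beta/n$ with $2\alpha\ge|\beta|$, since then $\delta_n=[(|\beta|-2\alpha)n^{-2}+O(n^{-3})]_+=O(n^{-3})$.
\smallskip

3. For $c_n\equiv1$, $d_n\equiv0$, the theorem is due to Nevai \cite{Nev} and Geronimo-Van Assche \cite{GVA}. In that case Killip-Simon \cite{KS} removed the logarithm from \eqref{err}. Our method does not remove it.
\smallskip

The proof in \cite{Zl} has two stages. The first treats $r_n\equiv0$ by refining \cite{DN}. It combines a quadratic form in $(P_n,P_{n-1})$ with the M\'at\'e-Nevai limit formula for $\nu'$ and a polynomial inequality of Bernstein. The second stage adds the errors. It needs the step-by-step sum rule of \cite{SZ}, the semicontinuity of $Z$ from \cite{KS}, and a chain of finite-rank perturbations designed to move all eigenvalues near $\pm2$ inward.

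Of these ingredients we keep only the quadratic form. It degenerates at the energies $\pm2$, so at step $n$ we take it at the shifted energy
\[
x_n=(1-n^{-2})x,
\]
while still applying it to the polynomials of $J$ at $x$. The form is then at least $n^{-2}$ times the squared Euclidean length, and the shift costs only one more error of size $O(n^{-2})$ in the recurrence. The square root of the form is a norm, and the triangle inequality for this norm handles the shift and the errors $r_n$ together. This bounds $\sup_n|P_n(x)|$ explicitly, and the theorem follows by integrating the logarithm of the bound. Besides the spectral theorem, the only outside result in the proof is Fatou's theorem on Poisson integrals.

Controlling solutions by a slowly varying norm is classical away from $\pm2$; see Weidmann \cite{Wei} and Simon \cite{Sim1}. Kreimer-Last-Simon \cite{KLS} and Lukic \cite{Luk} used bounds on solutions to study $\nu'$ near the edge for increasing coefficients. The scale $2-|x|\approx n^{-2}$ already plays a role in \cite{DN,Zl}. What we add is the shift of the energy, which lets a single estimate replace both stages of \cite{Zl}.

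Section \ref{S2} contains the algebra of the quadratic form, and Section \ref{S3} bounds $\nu'$ in terms of $\sup_n|P_n|$. Both are known in substance, and both are proved in full. Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} is a supplement, in which the same argument settles a borderline case of the one-sided Szeg\H o condition left open in \cite{Zl}.

\section{On a quadratic form of Dombrowski-Nevai and Zlato\v s}\label{S2}

Assume the hypotheses of Theorem \ref{T1}. They give $a_n,c_n\to1$ and $b_n,d_n\to0$. Fix $N\ge2$ such that $1+\frac{|d_n|}2\le c_n\le2$ and $a_n\ge\frac12$ for $n\ge N$. The letter $C$ denotes positive constants that depend only on the four sequences and on $N$.

For $n\ge N$, $|t|\le2$ and $y=(u,v)\in\bbR^2$, let
\[
B_n^ty=\biggl(\frac{(t-d_{n+1})u-c_nv}{c_{n+1}},\,u\biggr).
\]
This is one step of the recurrence with coefficients $c_n,d_n$ at energy $t$. Put $\gamma_n=\frac{c_n}2|d_{n+1}-d_n|$ and
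\[
S_n^t(y)=c_n^2(u^2+v^2)-c_n(t-d_n)uv,\qquad Q_n^t(y)=S_n^t(y)+\gamma_nv^2.
\]
The form $S$ and the identity \eqref{inc} below come from \cite{Dom,DN}. The correction $\gamma_nv^2$, which absorbs the cross term in \eqref{inc}, is Zlato\v s's idea \cite{Zl}. We write $|y|$ for the Euclidean length.

\begin{lemma}\label{L2}
For $n\ge N$, $|t|\le2$ and $y\in\bbR^2$,
\begin{gather}
\Bigl(1-\frac{|t|}2\Bigr)|y|^2\le Q_n^t(y)\le C|y|^2,\label{pos}\\
Q_{n+1}^t(B_n^ty)\le Q_n^t(y)+\delta_n|y|^2.\label{mon}
\end{gather}
\end{lemma}

\begin{proof}
The upper bound in \eqref{pos} is clear. The lower one follows from $2|uv|\le|y|^2$, which gives $S_n^t(y)\ge c_n\bigl(c_n-\frac{|d_n|}2-\frac{|t|}2\bigr)|y|^2$.

Write $B_n^ty=(w,u)$. Using $c_{n+1}w-(t-d_{n+1})u=-c_nv$ twice, we get
\[
S_{n+1}^t(w,u)=c_{n+1}^2u^2-c_nc_{n+1}vw=c_{n+1}^2u^2+c_n^2v^2-c_n(t-d_{n+1})uv.
\]
Hence
\begin{equation}\label{inc}
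S_{n+1}^t(B_n^ty)-S_n^t(y)=(c_{n+1}^2-c_n^2)u^2+c_n(d_{n+1}-d_n)uv.
\end{equation}
The last term is at most $\gamma_n(u^2+v^2)$, so
\[
Q_{n+1}^t(B_n^ty)-Q_n^t(y)\le(c_{n+1}^2-c_n^2+\gamma_{n+1}+\gamma_n)u^2\le\delta_n|y|^2.\qedhere
\]
\end{proof}

\section{Control of the density by the polynomials}\label{S3}

Bounds of the following kind can be read off from Carmona's formula \cite{Car,Sim2}; compare \cite[Corollary 1.3]{KLS}. We give a direct proof by the familiar device of cutting off a generalized eigenfunction, as in Shnol's theorem.

\begin{lemma}\label{L3}
Let $A=\sup_na_n$ and $M(x)=\sup_{n\ge0}|P_n(x)|\in[1,\infty]$. Then for almost every $x\in\bbR$,
\[
\nu'(x)\ge\frac1{2\pi(2A+1)^2M(x)^2}.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $M=M(x)<\infty$. For an integer $L\ge1$, let $z=x+i/L$, $\chi_n=[1-n/L]_+$ and $f_n=\chi_nP_n(x)$. By \eqref{rec},
\[
((J-z)f)_n=a_{n+1}(\chi_{n+1}-\chi_n)P_{n+1}(x)+a_n(\chi_{n-1}-\chi_n)P_{n-1}(x)-\frac iLf_n,
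\]
where the middle term is absent for $n=0$. These entries vanish for $n>L$ and have modulus at most $(2A+1)M/L$. Thus $\|(J-z)f\|^2\le2(2A+1)^2M^2/L$. Since $f_0=1$, the Cauchy-Schwarz inequality gives
\[
1=\bigl|\langle(J-\bar z)^{-1}e_0,(J-z)f\rangle\bigr|^2\le2(2A+1)^2M^2\int\frac{L^{-1}\,d\nu(t)}{(t-x)^2+L^{-2}}.
\]
By Fatou's theorem, this Poisson integral tends to $\pi\nu'(x)$ as $L\to\infty$ for almost every $x$.
\end{proof}

\section{The main result}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $x\in(-2,2)$. For $n\ge N$ define
\[
x_n=(1-n^{-2})x,\qquad k_n=k_n(x)=\min\Bigl\{n,\bigl(1-\tfrac{|x|}2\bigr)^{-1/2}\Bigr\},
\]
and put $\|y\|_n=Q_n^{x_n}(y)^{1/2}$ and $B_n=B_n^{x_{n+1}}$. The number $1-|x_n|/2$ is at least $n^{-2}$ and at least $1-|x|/2$. So by \eqref{pos}, $\|\cdot\|_n$ is a norm on $\bbR^2$, and
\begin{equation}\label{norm}
|y|\le k_n\|y\|_n,\qquad\|y\|_n\le C|y|.
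\end{equation}
Also,
\[
|Q_n^{x_{n+1}}(y)-Q_n^{x_n}(y)|=c_n|x_{n+1}-x_n|\,|uv|\le4n^{-3}|y|^2.
\]
Therefore \eqref{mon} with $t=x_{n+1}$, followed by \eqref{norm} and $k_n\le n$, yields
\begin{equation}\label{step}
\|B_ny\|_{n+1}^2\le\|y\|_n^2+(\delta_n+4n^{-3})|y|^2\le(1+\delta_nk_n^2+4n^{-2}k_n)\|y\|_n^2.
\end{equation}

Now let $y_n=(P_n(x),P_{n-1}(x))$ and $\eta_n=r_n+r_{n+1}+n^{-2}$. The second coordinate of $y_{n+1}-B_ny_n$ is zero, and by \eqref{rec} the first is
\[
\biggl(\frac{x-b_{n+1}}{a_{n+1}}-\frac{x_{n+1}-d_{n+1}}{c_{n+1}}\biggr)P_n(x)-\biggl(\frac{a_n}{a_{n+1}}-\frac{c_n}{c_{n+1}}\biggr)P_{n-1}(x).
\]
Both coefficients have modulus at most $C\eta_n$. By \eqref{norm},
\[
\|y_{n+1}-B_ny_n\|_{n+1}\le C\eta_n|y_n|\le C\eta_nk_n\|y_n\|_n.
\]
Add this to the square root of \eqref{step}, using $\sqrt{1+s}\le1+s$ for $s\ge0$. The triangle inequality gives our basic estimate
\begin{equation}\label{key}
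\|y_{n+1}\|_{n+1}\le(1+\delta_nk_n^2+C\eta_nk_n)\|y_n\|_n.
\end{equation}

With the constant from \eqref{key}, set
\[
G(x)=\sum_{n=N}^\infty\bigl(\delta_nk_n(x)^2+C\eta_nk_n(x)\bigr).
\]
The polynomials $P_0,\dots,P_N$ are bounded on $[-2,2]$. So iterating \eqref{key} gives $\|y_n\|_n\le Ce^{G(x)}$ for all $n\ge N$, and then \eqref{norm} gives $M(x)\le C(2-|x|)^{-1/2}e^{G(x)}$. By Lemma \ref{L3},
\begin{equation}\label{dens}
\ln\frac1{\nu'(x)}\le C+\ln\frac1{2-|x|}+2G(x)\qquad\text{for a.e. }x\in(-2,2).
\end{equation}

It remains to integrate $G$. On each half of $(-2,2)$ substitute $s=(1-|x|/2)^{1/2}$. Then $k_n=\min\{n,1/s\}$ and $|dx|/\sqrt{4-x^2}\le2\,|ds|$. Since
\[
\int_0^1\min\{n,1/s\}^2\,ds=2n-1,\qquad\int_0^1\min\{n,1/s\}\,ds=1+\ln n,
\]
we obtain
\[
\int_{-2}^2\frac{G(x)\,dx}{\sqrt{4-x^2}}\le8\sum_{n=N}^\infty n\delta_n+C\sum_{n=N}^\infty\eta_n(1+\ln n)<\infty.
\]
Together with \eqref{dens}, this shows that $Z(J)<\infty$.
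\end{proof}

\section{One-sided Szeg\H o conditions}\label{S5}

Suppose that $\sum_n\bigl((a_n-1)^2+b_n^2\bigr)<\infty$. Call $J$ {\it Szeg\H o at $\pm2$\/} if the part of the integral \eqref{Z} over $1\le\pm x\le2$ is finite. The definition in \cite{SZ,Zl} instead inserts the factor $2\pm x$ into \eqref{Z}. The two agree, because $\int_{-2}^2\ln\nu'(x)\sqrt{4-x^2}\,dx>-\infty$ for such $J$ by \cite[Theorem 1]{KS}.

For Coulomb coefficients with $O(n^{-1-\eps})$ errors, Zlato\v s \cite[Section 5]{Zl} proved that $J$ is Szeg\H o at $\pm2$ when $2\alpha\pm\beta>0$. He expected the same on the half-lines $2\alpha\pm\beta=0$, $\alpha<0$, but left this open. The next theorem includes these half-lines.

\begin{theorem}\label{T5}
Let $c_n=1+\alpha/n$ and $d_n=\beta/n$, and assume \eqref{err}. If $2\alpha\pm\beta\ge0$, then $J$ is Szeg\H o at $\pm2$.
\end{theorem}

\begin{proof}
Changing the sign of all $b_n$ reflects $\nu$, so it suffices to treat the upper sign. Choose $N\ge2$ with $a_n,c_n\in[\frac12,2]$ and $|d_n|\le\frac14$ for $n\ge N$. We use $S_n^t$ in place of $Q_n^t$. Since $c_n+d_n/2\ge1$, for $\frac34\le t\le2$ we have
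\begin{align*}
S_n^t(y)&=c_n\Bigl(c_n+\frac{d_n-t}2\Bigr)|y|^2+\frac{c_n}2(t-d_n)(u-v)^2\\
&\ge\frac12\Bigl(1-\frac t2\Bigr)|y|^2+\frac18(u-v)^2.
\end{align*}
Let $x\in[1,2)$, and define $x_n,k_n,B_n$ as in Section \ref{S4}. Then $x_n\ge\frac34$, so $\|y\|_n=S_n^{x_n}(y)^{1/2}$ is a norm with
\begin{equation}\label{norm2}
|y|\le Ck_n\|y\|_n,\qquad\|y\|_n\le C|y|,\qquad|u-v|\le C\|y\|_n.
\end{equation}
The algebraic identity \eqref{inc} still holds, and its right side is now
\[
n^{-2}\bigl(-(2\alpha+\beta)u^2+\beta u(u-v)\bigr)+O(n^{-3})|y|^2.
\]
As before, $|S_n^{x_{n+1}}(y)-S_n^{x_n}(y)|\le4n^{-3}|y|^2$. Dropping the nonpositive term $-(2\alpha+\beta)u^2$ and using \eqref{norm2} and $k_n\le n$, we find
\[
\|B_ny\|_{n+1}^2\le\|y\|_n^2+Cn^{-2}|u|\,|u-v|+Cn^{-3}|y|^2\le(1+Cn^{-2}k_n)\|y\|_n^2.
\]
Up to constants, we now have \eqref{norm} and \eqref{step}, with $0$ in place of $\delta_n$. The rest of Section \ref{S4} uses no other property of the norms. It gives \eqref{dens} for almost every $x\in[1,2)$ with $G=C\sum_{n\ge N}\eta_nk_n$, and this $G$ is integrable against $dx/\sqrt{4-x^2}$ by \eqref{err}.
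\end{proof}

\end{document}
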